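\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Complete Pick Spaces and Complex Hyperbolic Space, One Point at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An irreducible finite dimensional reproducing kernel Hilbert space has the
complete Pick property exactly when it is a rescaling of the Drury--Arveson
space of a finite set in complex hyperbolic space. We prove both implications
from the definitions, each by factoring a Pick matrix. The same steps
determine the set up to congruence and describe the three dimensional spaces.
\end{abstract}

\tableofcontents

\section{Introduction and Summary}

This section describes the argument informally. Precise statements start in
Section 2.

Rochberg's paper \cite{R} is built on a correspondence between finite
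dimensional reproducing kernel Hilbert spaces, RKHS, having the complete Pick
property, CPP, and finite sets in complex hyperbolic space, $\mathbb{CH}^{d}$.
The underlying theorem is due to McCullough, Quiggin, and Agler and McCarthy.
In \cite{R} one implication is quoted and the other is deduced from the
McCullough--Quiggin positivity criterion. We prove both directly, using two
observations.

First, an embedding of some of the points into the ball is itself a row
multiplier, and its Pick matrix has every entry equal to one. The value at the
next point of \emph{any} contractive extension gives all but one of the
coordinates of that point. The remaining coordinate is a square root.

Second, to extend a multiplier from a finite subset of the ball to one more
point, we move the \emph{new} point to the origin. The missing value can then
be read off from a factorization of the old Pick matrix.

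Earlier proofs of the first implication go through the kernel of the subspace
of functions vanishing at a point. Earlier proofs of the second use Parrott's
lemma, commutant lifting, or a transfer function realization. None of those is
needed here, and the McCullough--Quiggin criterion becomes a corollary. The
theorems are known; the contribution is the shorter route to them. After each
of the two main proofs we say what is borrowed and what has been removed.

Section 2 fixes notation and states the main theorem, and Section 3 proves it.
Section 4 derives the congruence theorem and the three dimensional theorem of
\cite{R}. The last section is a remark on infinite sets.

\section{Background and Notation}

For general background see \cite{AM02} and \cite{Ru}. A matrix is called
\emph{positive} if it is positive semidefinite.

\subsection{RKHS and Rescaling}

Let $H$ be an RKHS on $X=\{x_{1},\dots,x_{n}\}$ whose kernel functions
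$k_{1},\dots,k_{n}$ form a basis. We take $n\geq2$, the case $n=1$ being
trivial. Put $k_{ij}=\langle k_{j},k_{i}\rangle=k_{j}(x_{i})$; this is the
transpose of the convention in \cite{R}. As there, $H$ is always
\emph{irreducible}: no $k_{ij}$ is zero. The metric on $X$ is given by
\[
\delta_{ij}^{2}=1-|\widehat{k}_{ij}|^{2},\qquad
\widehat{k}_{ij}=k_{ij}/\sqrt{k_{ii}k_{jj}}.
\]

A space $\widetilde{H}$, with points labeled by the same indices, is a
\emph{rescaling} of $H$, written $H\sim\widetilde{H}$, if
$\widetilde{k}_{ij}=\gamma_{i}k_{ij}\overline{\gamma_{j}}$ for some nonzero
numbers $\gamma_{i}$. This does not change $\delta$. The choice
$\gamma_{i}=\sqrt{k_{11}}/k_{i1}$ gives
\begin{equation}
\widetilde{k}_{ij}=\frac{k_{11}k_{ij}}{k_{i1}k_{1j}},\label{base}
\end{equation}
which is \emph{normalized at $x_{1}$}, meaning that $\widetilde{k}_{i1}=1$ for
all $i$. The right side of (\ref{base}) is the same for all rescalings of $H$.

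\subsection{Multipliers and the Complete Pick Property}

Let $Y\subset X$, and let $H_{Y}$ be the span of the corresponding kernel
functions. Let $W$ assign a $p\times q$ matrix $W_{i}$ to each $x_{i}\in Y$.
Multiplication by $W$ maps $H_{Y}\otimes\mathbb{C}^{q}$ to
$H_{Y}\otimes\mathbb{C}^{p}$, and its adjoint sends $k_{i}\otimes v$ to
$k_{i}\otimes W_{i}^{\ast}v$. Hence it has norm at most one exactly when the
\emph{Pick matrix}, with blocks
\[
P_{ij}=(I-W_{i}W_{j}^{\ast})k_{ij},\qquad x_{i},x_{j}\in Y,
\]
is positive. We then say that $W$ is \emph{contractive} on $Y$.

The space $H$ has the CPP if, for all $Y$, $p$ and $q$, each contractive
function on $Y$ has a contractive extension to $X$. It has the \emph{Pick
property} if this holds for $p=q=1$. Rescaling replaces $P_{ij}$ by
$\gamma_{i}P_{ij}\overline{\gamma_{j}}$, so it changes neither the contractive
functions nor these two properties.

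\subsection{Complex Hyperbolic Space and the Spaces $DA_{d}(Z)$}

We model $\mathbb{CH}^{d}$ by the unit ball $\mathbb{B}^{d}\subset
\mathbb{C}^{d}$ and write its points as rows, so that $zw^{\ast}$ is the inner
product. For a set $Z=\{z_{1},\dots,z_{n}\}$ of distinct points of the ball,
$DA_{d}(Z)$ is the span of their kernel functions in the Drury--Arveson space.
It is the RKHS with
\[
k_{ij}=\frac{1}{1-z_{i}z_{j}^{\ast}}.
\]

We use the standard description of the automorphisms of the ball
\cite[Theorems 2.2.2 and 2.2.5]{Ru}. For each $a\in\mathbb{B}^{d}$ there is an
automorphism $\varphi_{a}$ with $\varphi_{a}(a)=0$ and
\begin{equation}
1-\varphi_{a}(z)\varphi_{a}(w)^{\ast}
=\frac{(1-|a|^{2})(1-zw^{\ast})}{(1-za^{\ast})(1-aw^{\ast})},\label{aut}
\end{equation}
and every automorphism is some $\varphi_{a}$ followed by a unitary map. Thus
\emph{moving $Z$ by an automorphism rescales $DA_{d}(Z)$}. The
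pseudohyperbolic metric is $\rho(a,z)=|\varphi_{a}(z)|$, and (\ref{aut}) gives
\begin{equation}
\rho(a,z)^{2}=1-\frac{(1-|a|^{2})(1-|z|^{2})}{|1-za^{\ast}|^{2}}.\label{rho}
\end{equation}

Here is the main theorem. It is Theorem 1 of \cite{R}, together with the
dimension bound and the isometry statement given in that paper. See also
\cite{AM00} and \cite[Theorem 8.2]{AM02}.

\begin{theorem}
\label{main}An irreducible $n$ dimensional RKHS $H$ has the CPP if and only
if, for some $d$, there is an injective map $\Phi:X\rightarrow\mathbb{CH}^{d}$
with $H\sim DA_{d}(\Phi(X))$. In that case one can take $d=n-1$, and every
such $\Phi$ is an isometry from $(X,\delta)$ into $(\mathbb{CH}^{d},\rho)$.
\end{theorem}

\subsection{Factoring Matrices}

A positive block matrix can be written $P_{ij}=U_{i}U_{j}^{\ast}$, with the
$U_{i}$ the block rows of its square root. We also need the matrix case of
Douglas's lemma \cite{D}.

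\begin{lemma}
\label{factor}If $LL^{\ast}-WW^{\ast}$ is positive then $W=LC$ with
$\|C\|\leq1$. If $L$ and $W$ have the same size and $LL^{\ast}=WW^{\ast}$,
then $C$ can be taken unitary.
\end{lemma}

\begin{proof}
Since $|W^{\ast}v|\leq|L^{\ast}v|$, the rule $C^{\ast}L^{\ast}v=W^{\ast}v$
defines a contraction on the range of $L^{\ast}$. Extend it by zero on the
orthogonal complement. In the second case it is an isometry, and we extend it
to a unitary instead.
\end{proof}

\section{Embedding $X$ in $\mathbb{CH}^{d}$}

\subsection{From the CPP to the Embedding}

Normalize $H$ at $x_{1}$. We are looking for rows $z_{1}=0,z_{2},\dots,z_{n}$
with
\begin{equation}
(1-z_{i}z_{j}^{\ast})k_{ij}=1.\label{ones}
\end{equation}
This says that the Pick matrix of the function $x_{i}\mapsto z_{i}$ consists
of ones. In particular, a solution on part of $X$ is contractive there.

\begin{lemma}
\label{point}Suppose $z_{1}=0,z_{2},\dots,z_{m}$ satisfy (\ref{ones}) for
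$i,j\leq m$, and that assigning the row $w$ to $x_{m+1}$ gives a contractive
extension. Then, for some $t\geq0$, the rows
\[
(z_{1},0),\ \dots,\ (z_{m},0),\ (w,t)
\]
satisfy (\ref{ones}) for $i,j\leq m+1$.
\end{lemma}

\begin{proof}
Write the Pick matrix of the extension as $P_{ij}=u_{i}u_{j}^{\ast}$. The
vectors $u_{1},\dots,u_{m}$ have length one and mutual inner products one, so
they coincide. Hence, for $j\leq m$,
\[
P_{m+1,j}=P_{m+1,1}=(1-wz_{1}^{\ast})k_{m+1,1}=1,
\]
and then $P_{m+1,m+1}\geq1$ by the Cauchy--Schwarz inequality. Appending the
new coordinate lowers this corner entry by $t^{2}k_{m+1,m+1}$ and changes no
other entry. Choose $t$ so that the corner entry becomes one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, first half]
Suppose $H$ has the CPP. The numbers $z_{1}=0$ and
$z_{2}=\delta_{12}=(1-1/k_{22})^{1/2}$ solve (\ref{ones}) for $i,j\leq2$.
Apply Lemma \ref{point} for $m=2,\dots,n-1$, the CPP supplying $w$ each time.
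This gives a solution $z_{1},\dots,z_{n}$ in $\mathbb{C}^{n-1}$. The points
lie in the ball because $k_{ii}>0$, and they are distinct because the
invertible matrix $(k_{ij})$ has distinct rows. Set $\Phi(x_{i})=z_{i}$.
\end{proof}

The plan of placing each point above its projection on the span of the earlier
ones is Rochberg's \cite[Theorem 21]{R}. He finds the projection with a dual
basis, bounds its length using a Schur complement and the McCullough--Quiggin
theorem, and treats linearly dependent points separately. Lemma \ref{point}
says that the projection is $w$, and that the bound comes with it. For three
points he too obtains the bound from a value of a multiplier
\cite[Theorem 16]{R}.

The idea of using the previous stage of an induction as interpolation data
with a rank one Pick matrix is in Agler and McCarthy
\cite[Theorem 1.2]{AM00}, and it drives Knese's short proof \cite{K}. Knese
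restricts the extended multiplier to the functions vanishing at the new point,
identifies the kernel of that subspace, and cancels a rank one factor by a
Schur product. The result is a positive matrix with a new basepoint, which is
factored afresh for the next step. Here the basepoint stays fixed, the points
already placed are kept, and those operations are not needed.

McCullough and Tsikalas \cite[Theorem 1.10]{MT} give another short proof,
using pairs of kernels. In the outline they give, the CPP passes from $k$ to
the pair consisting of $k$ and the kernel of the vanishing subspace, and
positivity of the quotient follows, as in a theorem of Shimorin \cite{S}.
Lemma \ref{point} is a close relative, since $(P_{ij}-1)$ is a Pick matrix for
that pair. The saving is that we never have to introduce the pair or transfer
the CPP to it.

\subsection{From the Embedding to the CPP}

\begin{lemma}
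\label{value}Let $z_{0},z_{1},\dots,z_{m}$ be distinct points of
$\mathbb{B}^{d}$, with the Drury--Arveson kernel. Each contractive matrix
function $W$ on $\{z_{1},\dots,z_{m}\}$ has a contractive extension to $z_{0}$.
\end{lemma}

\begin{proof}
Automorphisms only rescale the kernel, so we may assume $z_{0}=0$. Factor the
given Pick matrix as $P_{ij}=U_{i}U_{j}^{\ast}$. With
$z_{i}=(z_{i1},\dots,z_{id})$, form the block rows
\[
L_{i}=(I,\ z_{i1}U_{i},\ \dots,\ z_{id}U_{i})\quad(1\leq i\leq m),\qquad
L_{0}=(I,\ 0,\ \dots,\ 0).
\]
For $i,j\geq1$ we have $L_{i}L_{j}^{\ast}=I+(z_{i}z_{j}^{\ast})P_{ij}$, so the
definition $(1-z_{i}z_{j}^{\ast})P_{ij}=I-W_{i}W_{j}^{\ast}$ reads
\begin{equation}
P_{ij}=L_{i}L_{j}^{\ast}-W_{i}W_{j}^{\ast}.\label{diff}
\end{equation}
Whatever value $W_{0}$ we choose, (\ref{diff}) also holds when $i$ or $j$ is
$0$, because then $k_{ij}=1$ and $L_{i}L_{j}^{\ast}=I$.

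Apply Lemma \ref{factor} to the matrices with block rows $L_{1},\dots,L_{m}$
and $W_{1},\dots,W_{m}$. It gives a contraction $C$ with $W_{i}=L_{i}C$ for
$i\geq1$. Put $W_{0}=L_{0}C$. Then $P_{ij}=L_{i}(I-CC^{\ast})L_{j}^{\ast}$ for
all $i,j\geq0$, and this matrix is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, second half]
Suppose $H\sim DA_{d}(\Phi(X))$. Using Lemma \ref{value} once for each missing
point shows that $DA_{d}(\Phi(X))$, and hence $H$, has the CPP. Comparing
(\ref{rho}) with the definition of $\delta$ shows that $\Phi$ is an isometry.
\end{proof}

Extension by one point at a time is the strategy of Quiggin \cite{Q} and of
Agler and McCarthy \cite{AM00}. They recast the step as a matrix completion
problem and solve it with Parrott's lemma. Identity (\ref{diff}) is borrowed
from the other standard proof, the ``lurking isometry'' argument of Ball,
Trent and Vinnikov \cite{BTV}; see also \cite[Chapter 8]{AM02}. That argument
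builds a two by two block operator, forms its transfer function by means of a
resolvent, and checks that this function interpolates and is contractive. Our
$W_{0}$ plays the role of its constant term. Once the new point is at the
origin that term is all we need, and the rest of the construction can be
dropped. We lose the realization formula, which Theorem \ref{main} does not
ask for. Moving a point to the origin is also familiar from the Schur
algorithm, where it is one of the old points that is moved.

\subsection{The McCullough--Quiggin Matrices}

The criterion of \cite{M} and \cite{Q}, in the form given in \cite{AM00}, now
follows. Set
\[
MQ_{r}=\left(  1-\frac{k_{ir}k_{rj}}{k_{rr}k_{ij}}\right)  _{i,j\neq r}.
\]

\begin{corollary}
\label{MQ}If $H$ has the CPP then every $MQ_{r}$ is positive. If one $MQ_{r}$
is positive then $H$ has the CPP.
\end{corollary}

\begin{proof}
Relabel so that $r=1$ and normalize at $x_{1}$. With $z_{1}=0$, equation
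(\ref{ones}) says $MQ_{1}=(z_{i}z_{j}^{\ast})_{i,j>1}$. This can be solved
exactly when $MQ_{1}$ is positive. By the two halves of the proof above, it
can be solved exactly when $H$ has the CPP.
\end{proof}

\section{The Geometry of the Embedded Set}

\subsection{Congruence and Normal Form}

Two ordered sets in $\mathbb{CH}^{d}$ are \emph{congruent} if an automorphism
carries one to the other, respecting the order. An ordered set is in
\emph{normal form} if $z_{1}=0$ and the Gram--Schmidt process, applied to
$z_{2},\dots,z_{n}$ with dependent vectors skipped, yields an initial segment
of the standard basis. This restates the triangular form of
\cite[Section 4.1]{R}. Every set is congruent to one in normal form: apply
$\varphi_{z_{1}}$, and then a unitary map taking the Gram--Schmidt vectors to
standard basis vectors.

The next result is \cite[Theorem 7]{R}. It shows that, for a given $d$, the
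map $\Phi$ is unique up to automorphisms.

\begin{theorem}
\label{congruence}Each finite ordered set in $\mathbb{CH}^{d}$ is congruent to
exactly one set in normal form. For two ordered $n$ point sets $Z$ and
$Z^{\prime}$ the following are equivalent:

\begin{enumerate}
\item $Z$ and $Z^{\prime}$ are congruent.

\item $Z$ and $Z^{\prime}$ have the same normal form.

\item $DA_{d}(Z)\sim DA_{d}(Z^{\prime})$; that is, their Gram matrices satisfy
$k_{ij}^{\prime}=\gamma_{i}k_{ij}\overline{\gamma_{j}}$ with all
$\gamma_{i}\neq0$.

\item For all $i,j,l$, not necessarily distinct, the triples
$(z_{i},z_{j},z_{l})$ and $(z_{i}^{\prime},z_{j}^{\prime},z_{l}^{\prime})$ are
congruent.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement \textbf{(1)} implies \textbf{(4)} trivially, and \textbf{(3)} by
(\ref{aut}). For the converses we may assume $z_{1}=z_{1}^{\prime}=0$. Then
\[
z_{i}z_{j}^{\ast}=1-\frac{k_{i1}k_{1j}}{k_{11}k_{ij}},
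\]
and likewise for $Z^{\prime}$. The right side is invariant under rescaling and
involves only the indices $1,i,j$. So either \textbf{(3)} or \textbf{(4)}
forces the two sets to have the same inner products. By Lemma \ref{factor} a
unitary map carries $Z$ to $Z^{\prime}$, which gives \textbf{(1)}.

That unitary map carries the Gram--Schmidt vectors of $Z$ to those of
$Z^{\prime}$. If both sets are in normal form it therefore fixes those
vectors, and so $Z=Z^{\prime}$. This proves the uniqueness of the normal form,
and with it the equivalence of \textbf{(1)} and \textbf{(2)}.
\end{proof}

The reduction to Euclidean inner products is the one used in \cite{R}. Related
congruence criteria are in \cite{BE} and \cite{HS}.

\subsection{Three Point Sets}

When $n=3$ our construction uses Lemma \ref{point} only once, and with scalar
data. That explains why the Pick property suffices in this dimension. To state
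the full result, \cite[Theorem 16]{R}, we need three more rescaling
invariants:
\begin{gather*}
\delta_{G}(x_{i},x_{j})=\sup\{\operatorname{Re}f(x_{i}):f\text{ scalar and
contractive on }X,\ f(x_{j})=0\},\\
A_{123}=\arg(k_{21}k_{32}k_{13}),\qquad
LF_{123}=\frac{1}{\delta_{12}}\left\vert 1-\frac{k_{21}k_{13}}{k_{11}k_{23}}
\right\vert .
\end{gather*}

\begin{theorem}
For an irreducible three dimensional RKHS $H$ the following are equivalent:

\begin{enumerate}
\item $H$ has the CPP.

\item $H$ has the Pick property.

\item $\delta_{G}(x_{i},x_{j})=\delta_{ij}$ for some $i\neq j$.

\item $LF_{123}\leq\delta_{13}$.

\item $\displaystyle\frac{1}{|\widehat{k}_{12}|^{2}}
+\frac{1}{|\widehat{k}_{23}|^{2}}+\frac{1}{|\widehat{k}_{13}|^{2}}-1
\leq\frac{2\cos A_{123}}{|\widehat{k}_{12}||\widehat{k}_{23}||\widehat{k}_{13}|}$.

\item $H\sim DA_{2}(\{(0,0),(s,0),(w,t)\})$ for some $s>0$, $t\geq0$ and
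$w\in\mathbb{C}$.
\end{enumerate}

The numbers $\delta_{12},\delta_{13},\delta_{23},A_{123}$ determine $H$ up to
rescaling. When the conditions hold they also determine $s$, $w$ and $t$, and
hence the congruence class of the embedded triangle.
\end{theorem}

In \cite{R} condition \textbf{(6)} is printed with $t>0$. The value $t=0$ must
be allowed; it is the case of equality in \textbf{(4)}, which is the subject
of Corollary 18 there.

\begin{proof}
Clearly \textbf{(1)} implies \textbf{(2)}. A two by two determinant shows that
the function with values $0$ at $x_{j}$ and $c$ at $x_{i}$ is contractive on
that pair exactly when $|c|\leq\delta_{ij}$. Hence \textbf{(2)} implies
\textbf{(3)}.

Suppose \textbf{(3)} holds. In proving \textbf{(1)} we may relabel so that
$j=1$ and $i=2$. The supremum is attained, by compactness, and an extremal $f$
has $|f(x_{2})|\leq\delta_{12}=\operatorname{Re}f(x_{2})$. Thus $f$ is a
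contractive extension of the values $0,\delta_{12}$. Lemma \ref{point} gives
an embedding, and Theorem \ref{main} gives \textbf{(1)}. Also, \textbf{(1)}
implies \textbf{(6)} by the construction in Section 3.1, and \textbf{(6)}
implies \textbf{(1)} by Theorem \ref{main}.

Now normalize at $x_{1}$. Two normalized kernels that are rescalings of each
other are equal, by (\ref{base}). So \textbf{(6)} amounts to (\ref{ones}),
that is, to
\begin{equation}
s=\delta_{12},\qquad sw=1-1/k_{32},\qquad|w|^{2}+t^{2}=\delta_{13}^{2}.
\label{three}
\end{equation}
The first two equations give $|w|=LF_{123}$, so there is a solution exactly
when \textbf{(4)} holds, and it is then unique. Written out, \textbf{(4)} is
\[
|1-1/k_{23}|^{2}\leq(1-1/k_{22})(1-1/k_{33}).
\]
Expanding, and multiplying by $k_{22}k_{33}$, turns this into
\[
k_{22}+\frac{k_{22}k_{33}}{|k_{23}|^{2}}+k_{33}-1
\leq\frac{2k_{22}k_{33}\cos A_{123}}{|k_{23}|},
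\]
which is \textbf{(5)}. Finally, $\delta_{12}$ and $\delta_{13}$ determine
$k_{22}$ and $k_{33}$, after which $\delta_{23}$ and $A_{123}$ determine the
modulus and argument of $k_{32}$. With (\ref{three}) and Theorem
\ref{congruence} this gives the last assertions.
\end{proof}

As noted in \cite{R}, inequality \textbf{(5)} is Brehm's condition \cite{B}
for the existence of a triangle with given invariants.

\section{Beyond Finite Sets}

The proofs with which we compared ours apply to infinite sets, but the savings
here do not come from finiteness. Let $k$ be a kernel on any set $X$ whose
restrictions to finite sets are as in Section 2.1, and normalize it at a point
$o$. Call a function contractive if it is so on each finite subset, and define
the CPP using finite sets $Y$.

If $k$ has the CPP then so do its finite restrictions, and Corollary \ref{MQ}
shows that $1-1/k$ is a positive kernel. Conversely, suppose $1-1/k$ is
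positive and $W$ is contractive on a finite set $Y$. For finite
$F\supset Y\cup\{o\}$, let $E_{F}$ be the set of functions from $X$ to the
closed unit ball of $p\times q$ matrices that extend $W$ and are contractive
on $F$. Each $E_{F}$ is compact in the product topology, and is nonempty by
Corollary \ref{MQ}. Since $E_{F\cup F^{\prime}}\subset E_{F}\cap
E_{F^{\prime}}$, these sets have a common element, which is a contractive
extension of $W$ to $X$. Thus Lemmas \ref{point} and \ref{value} also give the
McCullough--Quiggin criterion on arbitrary sets.

\begin{thebibliography}{AM02}

\bibitem[AM00]{AM00}Agler, J., McCarthy, J. E. Complete Nevanlinna--Pick
kernels. J. Funct. Anal. 175 (2000), 111--124.

\bibitem[AM02]{AM02}Agler, J., McCarthy, J. E. Pick Interpolation and Hilbert
Function Spaces. Graduate Studies in Mathematics 44, Amer. Math. Soc., 2002.

\bibitem[BTV]{BTV}Ball, J. A., Trent, T. T., Vinnikov, V. Interpolation and
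commutant lifting for multipliers on reproducing kernel Hilbert spaces. Oper.
Theory Adv. Appl. 122, Birkh\"{a}user, 2001, 89--138.

\bibitem[B]{B}Brehm, U. The shape invariant of triangles and trigonometry in
two-point homogeneous spaces. Geom. Dedicata 33 (1990), 59--76.

\bibitem[BE]{BE}Brehm, U., Et-Taoui, B. Congruence criteria for finite subsets
of complex projective and complex hyperbolic spaces. Manuscripta Math. 96
(1998), 81--95.

\bibitem[D]{D}Douglas, R. G. On majorization, factorization, and range
inclusion of operators on Hilbert space. Proc. Amer. Math. Soc. 17 (1966),
413--415.

\bibitem[HS]{HS}Hakim, J., Sandler, H. The moduli space of $n+1$ points in
complex hyperbolic $n$-space. Geom. Dedicata 97 (2003), 3--15.

\bibitem[K]{K}Knese, G. A simple proof of necessity in the McCullough--Quiggin
theorem. Proc. Amer. Math. Soc. 148 (2020), 3453--3456.

\bibitem[M]{M}McCullough, S. Carath\'{e}odory interpolation kernels. Integral
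Equations Operator Theory 15 (1992), 43--71.

\bibitem[MT]{MT}McCullough, S., Tsikalas, G. The complete Pick property for
pairs of kernels and Shimorin's factorization. arXiv:2405.16319.

\bibitem[Q]{Q}Quiggin, P. For which reproducing kernel Hilbert spaces is
Pick's theorem true? Integral Equations Operator Theory 16 (1993), 244--266.

\bibitem[R]{R}Rochberg, R. Complex hyperbolic geometry and Hilbert spaces with
the complete Pick property. arXiv preprint, March 2018. Our references follow
the numbering of that version.

\bibitem[Ru]{Ru}Rudin, W. Function Theory in the Unit Ball of
$\mathbb{C}^{n}$. Springer-Verlag, 1980.

\bibitem[S]{S}Shimorin, S. Commutant lifting and factorization of reproducing
kernels. J. Funct. Anal. 224 (2005), 134--159.

\end{thebibliography}
\end{document}
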